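\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\OPT}{OPT}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\title{The Optimal Rank Exponent for Relative Error\\ Tensor Train and Tree Network Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how much extra rank an efficient algorithm needs in order to come within a factor $1+\eps$ of the best rank-$k$ tensor train approximation of a $q$-mode tensor $A$. Mahankali, Woodruff and Zhang achieved rank $\widetilde O(qk/\eps)$ in $O(q\cdot\nnz(A))$ time, up to lower order terms. Cedillo Vayson de Pradenne and Cotler recently achieved rank $O(k/\eps)$ in polynomial time. We achieve rank $O(k/\eps^{1-1/(q-1)})$, with an absolute constant, within the first of these running times. For three modes this is $O(k/\sqrt\eps)$. The same rank suffices for every tree network on $q$ vertices. Under the Small-Set Expansion Hypothesis the bound is optimal up to polylogarithmic factors in $1/\eps$, for each fixed $q\ge3$ and each tree. When $q$ is unbounded and the input is itself a tensor train, it is optimal up to a constant factor unless $\mathrm P=\mathrm{NP}$. In contrast, if rank and error are measured in expectation, then rank $O(k\log^2(2/\eps))$ suffices. Our main tool is a fractional solution which behaves like an average of optimal rank-$k$ tensors, and which we round at many scales.
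\end{abstract}

\section{Introduction}

Low rank approximation is a basic form of dimensionality reduction. For a tensor with $q$ modes of dimension $n$, a tensor train of rank $k$ \cite{Ose11} replaces $n^q$ entries by $O(qnk^2)$ parameters. Finding the best such approximation is NP-hard already for $q=3$ and $k=1$ \cite{HL13}. One therefore looks for \emph{bicriteria} algorithms, which compete with the best tensor of rank $k$ but may return a tensor of larger rank. We state the problem for an arbitrary tree.

\begin{definition}[Tree Network Rank]
Let $\calT$ be a tree with $q$ vertices, $m=q-1$ edges and maximum degree $d$. Let $X$ be a real tensor with one mode, of dimension at most $n$, for each vertex. Deleting an edge $e$ splits the modes into two groups, and $X_{(e)}$ denotes the corresponding matricization. The \textbf{rank} of $X$ is $\rk(X)=\max_e\operatorname{rank}X_{(e)}$. When $\calT$ is a path, this is the \textbf{tensor train rank}.
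\end{definition}

Equivalently, $\rk(X)\le r$ if $X$ is the contraction of a \emph{network} with one core per vertex and with \emph{bond dimension} at most $r$ on each edge \cite{Ose11,Gra10}. We write $\|\cdot\|$ for the Frobenius norm, $\nnz(A)$ for the number of nonzero entries of $A$, and
\[
\OPT_k(A)=\min_{\rk(B)\le k}\|A-B\|^2 .
\]
The minimum is attained because the rank constraints are closed.

\begin{problem}[Bicriteria Approximation]\label{prob}
Given $A$, $k$ and $\eps\in(0,1]$, find a network $X$ of small rank with $\|A-X\|^2\le(1+\eps)\OPT_k(A)$.
\end{problem}

Using the norm in place of its square changes $\eps$ only by a constant factor.

\subsection{Our Contributions}

The main theorem of Mahankali, Woodruff and Zhang \cite{MWZ22} solves Problem~\ref{prob} with rank $O(\frac{qk}{\eps}\log\frac q\delta)$, where $\delta$ is the failure probability. The best previous bound that we know of is $O(k/\eps)$, due to Cedillo Vayson de Pradenne and Cotler \cite{CC26}. We show that a linear dependence on $1/\eps$ is not optimal for any fixed $q$, and we determine the exponent.

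\begin{theorem}[Tensor Train Case of Theorem~\ref{thm:tree}]\label{thm:tt}
Let $A\in\R^{n\times\cdots\times n}$ have $q\ge2$ modes. In time $O(q\cdot\nnz(A))+n\cdot\poly(\frac{qk}{\eps\delta})$ one can compute a tensor train $X$ of rank
\[
O\big(k/\eps^{\,1-1/(q-1)}\big)
\]
such that $\|A-X\|^2\le(1+\eps)\OPT_k(A)$ with probability at least $1-\delta$. The constant in the rank is absolute.
\end{theorem}

The rank is $O(k/\eps^{1/2})$ for three modes and $O(k/\eps^{2/3})$ for four. It is $O(k/\eps)$ for all $q$, and it does not depend on $\delta$. Table~\ref{tab} compares the known bounds.

\begin{table}[h]
\centering\small
\begin{tabular}{|c|c|c|c|}
\hline
Work & Running time & Squared error ratio & Rank\\\hline
\cite{Ose11} & polynomial in the input size & $q-1$ & $k$\\\hline
\cite{MWZ22} & $O(q\cdot\nnz(A))+n\poly(qk/\eps)$ & $1+\eps$ & $O(qk\log q/\eps)$\\\hline
\cite{CC26} & polynomial in the input size & $1+\eps$ & $O(k/\eps)$\\\hline
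\textbf{This work} & $O(q\cdot\nnz(A))+n\poly(qk/\eps)$ & $1+\eps$ & $O(k/\eps^{1-1/(q-1)})$\\\hline
\end{tabular}
\caption{Tensor train approximation with constant failure probability.}\label{tab}
\end{table}

\subsubsection{The Bicriteria Algorithm}

\paragraph{A Fractional Solution.}
Suppose that $Y$ were the mean of a distribution on optimal rank-$k$ tensors, with total variance $G$. Then $\|A-Y\|^2+G=\OPT_k(A)$. Moreover, an average of $\kappa$ samples would have rank at most $\kappa k$ and expected squared distance $G/\kappa$ from $Y$, as in Maurey's argument \cite{Pis81}. We cannot find such a distribution, but we can find a pair $(Y,G)$ with essentially these two properties. It comes from a subgradient-type iteration, each step of which uses the shrinking SVD sweep of \cite{CC26}.

\paragraph{Rounding at Many Scales.}
Let $X_j$ be the approximation of $Y$ with $\kappa=4^j$. The difference $X_j-X_{j-1}$ has rank $O(4^jk)$ but squared norm only $O(G/4^j)$. Keeping a $1/s$ fraction of each of its $m$ bonds, and rescaling, divides its rank by $s$ and adds variance $O(s^mG/4^j)$. We have a budget of $G$ to spend, so we can take $s$ close to $4^{j/m}$. Only scales with $4^j=O(1/\eps)$ matter, and the last one gives rank $O(k/\eps^{1-1/m})$.

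\paragraph{Expected Rank.}
A different rounding of the same fractional solution makes the dependence on $1/\eps$ polylogarithmic on average.

\begin{theorem}\label{thm:expected}
Within the running time of Theorem~\ref{thm:tt} (or Theorem~\ref{thm:tree}, for a general tree), one can construct and sample a distribution on networks $X$ which, with probability at least $1-\delta$ over the construction, satisfies
\[
\E\rk(X)=O(k\log^2(2/\eps))\qquad\text{and}\qquad\E\|A-X\|^2\le(1+\eps)\OPT_k(A).
\]
\end{theorem}

\subsubsection{Generalization: Tree Networks}

\begin{theorem}\label{thm:tree}
For every tree with $m=q-1\geq 1$ edges and maximum degree $d$, Problem~\ref{prob} can be solved with rank $O(k/\eps^{1-1/m})$ and success probability $1-\delta$ in time $O(q\cdot\nnz(A))+n(\frac{qk}{\eps\delta})^{O(d)}$. If $A$ is given as a network of bond dimension $D$, the same rank is achieved deterministically in time $nq(2Dk/\eps)^{O(d)}$.
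\end{theorem}

Modes of dimension $1$ are allowed. The theorem thus covers the hierarchical Tucker format, and it gives multilinear rank $O(k/\eps^{1-1/p})$ for Tucker decomposition with $p$ modes. It can also replace the tree algorithm in the reduction for general networks in \cite[Appendix C]{MWZ22}.

\subsubsection{Hardness}

The Small-Set Expansion Hypothesis (SSEH) \cite{RS10} asserts that for every $\eta>0$ there is $\delta>0$ for which the following is NP-hard: decide whether a graph has a set of measure $\delta$ with expansion at most $\eta$, or all such sets have expansion at least $1-\eta$. In both results below, $k$ is part of the input.

\begin{theorem}\label{thm:sse}
Assume SSEH. There is an absolute constant $C$ with the following property. Fix any tree with $m\ge2$ edges and any sufficiently small $\eps>0$. Given a dense tensor $A\in\R^{n\times\cdots\times n}$ and $k$, it is NP-hard to solve Problem~\ref{prob} with rank at most
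\[
\frac{k}{\eps^{1-1/m}\,\log^{Cm}(1/\eps)} .
\]
\end{theorem}

\begin{theorem}\label{thm:np}
Fix $\eps\le1/100$. Given $k$ and a tensor train $A$ with any number of modes, it is NP-hard to solve Problem~\ref{prob} with tensor train rank at most $k/(100\eps)$.
\end{theorem}

For fixed $q$, we leave open whether the logarithmic gap can be closed and whether SSEH can be weakened to $\mathrm P\ne\mathrm{NP}$.

\subsection{Comparison to Prior Work}

Relative error bicriteria algorithms for tensors were developed in \cite{SWZ19} for CP rank and in \cite{MWZ22} for trains and trees. The closest work is \cite{CC26}. It shrinks singular values at each edge, as in Frequent Directions \cite{Lib13}, and obtains a train of rank $K$ with squared error ratio $(K+1)/(K+1-k)$. It also extends the compression to trees. Our Lemma~\ref{lem:sweep} is that sweep, with its overlap bound in a slightly sharper form. The fractional solution and its rounding are what take us below $k/\eps$. Our constants are larger than those of \cite{CC26}. For $q\ge\log(1/\eps)$ the two worst-case rank bounds have the same order, and our gains in that range are the running time and Theorem~\ref{thm:expected}.

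Several other ingredients have precedents. Unbiased random truncation of bonds appears in \cite{Fer15}. Our sketch has the two-sided form of \cite{KVV23,BV24}; we instantiate it with Countsketch \cite{CW17} and prove the guarantee that we need. The lower bounds start from theorems of \cite{RST12} and \cite{GL18}, and Lemma~\ref{lem:mix} uses the spectral profile method of \cite{GMT06}.

\appendix
\section*{Table of Contents for the Appendices}
\begin{itemize}\setlength\itemsep{0em}
\item Section~\ref{sec:prelim} collects facts about networks and sketches.
\item Section~\ref{sec:alg} gives the algorithm and proves Theorems~\ref{thm:tt}--\ref{thm:tree}.
\item Section~\ref{sec:hard} proves Theorems~\ref{thm:sse} and~\ref{thm:np}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Tree Networks}

Root the tree, and number the edges $1,\dots,m$ so that each edge comes after all edges below it. The rows of $X_{(e)}$ are indexed by the modes below $e$. An \emph{operator at $e$} multiplies $X_{(e)}$ on the left. The spectral norm is $\|\cdot\|_2$. We use that $\rk$ is subadditive, and that
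\begin{equation}\label{eq:holder}
|\ip MZ|\le\sqrt r\,\|M\|_2\|Z\|\qquad\text{if the matrix $Z$ has rank at most $r$.}
\end{equation}

\begin{lemma}\label{lem:rank}
(a) If $f\le e$, an operator at $f$ does not increase $\operatorname{rank}X_{(e)}$. (b) Deleting terms from the SVD of $X_{(e)}$ does not increase the rank at any edge.
\end{lemma}
\begin{proof}
An operator acting on modes that all lie on one side of an edge multiplies that matricization on the left or on the right. This gives (a). In (b), the deletion can be carried out by a projection on either side of $e$, and for $f\ne e$ one of these two sides lies entirely on one side of $f$.
\end{proof}

Running times count arithmetic operations, with the SVD as a polynomial time primitive. On networks of bond dimension at most $D$, the following standard operations take $nq(2D)^{O(d)}$ time \cite{Ose11,Gra10}: sums, inner products, reducing the bond dimensions to the ranks, and computing the SVD at an edge. In the last case the left singular vectors $U$ are returned as a network on the subtree below the edge. Applying an operator $U\Lambda U^T$ to another network $Z$ costs the same and keeps the bond dimension at most $D$: contract $U^T$ with the subtree of $Z$ to get a small matrix, and put the subtree of $U$ in its place.

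\subsection{Countsketch}

A Countsketch $S$ with $s$ rows has one random sign in a uniformly random position of each column, independently. Expanding the square gives $\E(x^T(S^TS-I)y)^2\le\frac2s\|x\|^2\|y\|^2$ (see \cite{CW17}). Hence, for fixed matrices $M$ and $M'$,
\begin{equation}\label{eq:cs}
\E\|M^T(S^TS-I)M'\|^2\le\tfrac2s\|M\|^2\|M'\|^2 .
\end{equation}

\section{Approximation Algorithm for Tree Networks}\label{sec:alg}

Until Section~\ref{sec:sparse}, the input $A$ is a network of bond dimension $D$. We write $\OPT=\OPT_k(A)$. The algorithm is Algorithm~\ref{alg}.

\begin{algorithm}[h]
\caption{Approximation with rank $O(k/\eps^{1-1/m})$, for $m\ge2$. The subroutines \textsc{Sweep} and \textsc{Thin} are given by Lemmas~\ref{lem:sweep} and~\ref{lem:thin}.}\label{alg}
\begin{algorithmic}
\Require A network $A$, $k\in\mathbb N$, $\eps\in(0,1]$
\State $J\gets\lceil\log_4(8/\eps)\rceil$,\quad $\eta\gets4^{-J}$,\quad $Y\gets A$
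\State // Find a fractional solution.
\For{$t=1,\dots,\eta^{-3}$}
 \State $X_j\gets\textsc{Sweep}(Y,4^jk)$ for $j=1,\dots,J$
 \State $G\gets\max_j(4^j-1)\ip Y{Y-X_j}$, and let $i$ attain the maximum
 \State Record $(Y,G,X_1,\dots,X_J)$
 \State $Y\gets Y-\eta^2\big(Y-A+(4^i-1)(Y-X_i)\big)$
\EndFor
\State $(Y,G,X_1,\dots,X_J)\gets$ the record minimizing $\|A-Y\|^2+G$
\State // Round it.
\State $X\gets X_J$
\For{$j=2,\dots,J$}
 \State $Z_j\gets X_j-X_{j-1}$,\quad $a_j\gets4^j2^{j-J}/48$,\quad $s_j\gets\max(1,\lfloor a_j^{1/m}\rfloor)$
 \State $X\gets X-Z_j+\textsc{Thin}(A-X+Z_j,\,Z_j,\,s_j)$
\EndFor
\State \Return $X$
\end{algorithmic}
\end{algorithm}

\subsection{The Shrinking Sweep}

\begin{lemma}[After \cite{CC26}]\label{lem:sweep}
For every tensor $Y$ and integer $N\ge1$ there is a symmetric operator $0\preceq W\preceq I$ with the following properties, where $L=\ip Y{WY}$.
\begin{enumerate}\setlength\itemsep{0em}
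\item The tensor $X=\textsc{Sweep}(Y,N):=Y-WY$ has $\rk(X)\le N$ and $\|Y-X\|^2\le L$.
\item If $\rk(B)\le k$, then $\ip{WY}B^2\le\frac kN\,L\,\ip B{WB}$.
\end{enumerate}
Computing $X$ takes $O(m)$ of the network operations of Section~\ref{sec:prelim}.
\end{lemma}
\begin{proof}
We define operators $C_e$ at $e$ for $e=1,\dots,m$ in turn. Let $\sigma_1\ge\sigma_2\ge\cdots$ (padded with zeros) and $u_1,u_2,\dots$ be the singular values and left singular vectors of $(C_{e-1}\cdots C_1Y)_{(e)}$. Put $\Delta_e=\sigma_N^2$ and
\[
C_e=\sum_{i:\ \sigma_i^2>\Delta_e}\sqrt{1-\Delta_e/\sigma_i^2}\;u_iu_i^T,\qquad K_e=(I-C_e^2)^{1/2}C_{e-1}\cdots C_1 .
\]
Let $W=\sum_eK_e^TK_e$. The sum telescopes to $I-C_1\cdots C_mC_m\cdots C_1$. Therefore $0\preceq W\preceq I$, $\|WY\|^2\le L$, and $X=C_1\cdots C_mC_m\cdots C_1Y$. The matrix $C_e$ has rank less than $N$, so by Lemma~\ref{lem:rank}(a) the same is true of $X_{(e)}$.

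The singular values of $(K_eY)_{(e)}$ are $\min(\sigma_i,\sqrt{\Delta_e})$. Hence $L=\sum_e\|K_eY\|^2\ge N\sum_e\Delta_e$. By Lemma~\ref{lem:rank}(a), $(K_eB)_{(e)}$ has rank at most $k$. Now \eqref{eq:holder} and Cauchy--Schwarz give
\[
\ip{WY}B^2\le\Big(\sum_e\sqrt{k\Delta_e}\,\|K_eB\|\Big)^2\le\frac{kL}N\sum_e\|K_eB\|^2=\frac{kL}N\ip B{WB}.\qedhere
\]
\end{proof}

\subsection{The Fractional Solution}

\begin{lemma}\label{lem:frac}
The record chosen by Algorithm~\ref{alg} satisfies
\[
\|A-Y\|^2+G\le\frac{1+\eta}{1-\eta}\OPT,\qquad\rk(X_j)\le4^jk,\qquad\|Y-X_j\|^2\le\frac G{4^j-1}\quad(1\le j\le J).
\]
\end{lemma}
\begin{proof}
The last two bounds hold for every record, by Lemma~\ref{lem:sweep} and the definition of $G$. For the first, fix $B$ with $\rk(B)\le k$ and $\|A-B\|^2=\OPT$, and consider one iteration. Let $\kappa=4^i$, and let $W$ and $L$ come from $\textsc{Sweep}(Y,\kappa k)$. Then $G=(\kappa-1)L$, and the update is $Y\gets Y-\eta^2g$ with $g=Y-A+(\kappa-1)WY$. Put
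\[
F=\|A-Y\|^2+G,\qquad\beta=\ip{WY}B,\qquad w=\ip B{WB}.
\]
Lemma~\ref{lem:sweep} gives $2\kappa\beta\le2\sqrt{\kappa Lw}\le\kappa L+w$. Also $\|Y-B\|^2\ge L-2\beta+w$, since $W\preceq I$. Therefore
\begin{align*}
2\ip g{Y-B}&=\|A-Y\|^2-\OPT+\|Y-B\|^2+2(\kappa-1)(L-\beta)\\
&\ge\|A-Y\|^2-\OPT+(2\kappa-1)L-2\kappa\beta+w\ \ge\ F-\OPT .
\end{align*}
Cauchy--Schwarz with weights $1$ and $\kappa-1$ gives $\|g\|^2\le\kappa(\|A-Y\|^2+(\kappa-1)\|WY\|^2)\le F/\eta$. Hence
\[
\|Y-\eta^2g-B\|^2\le\|Y-B\|^2-\eta^2\big((1-\eta)F-\OPT\big).
\]
Initially $\|Y-B\|^2=\OPT$. Summing over the $\eta^{-3}$ iterations, we find that the least value of $F$ satisfies $(1-\eta)F-\OPT\le\eta\OPT$.
\end{proof}

We need two consequences. Since $\|Y-X_j\|^2\le\frac43G4^{-j}$, the differences $Z_j=X_j-X_{j-1}$ satisfy
\begin{equation}\label{eq:Z}
\|Z_j\|^2\le12\,G\,4^{-j},\qquad\rk(Z_j)\le2\cdot4^jk .
\end{equation}
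Next, $\eta\le\eps/8\le1/8$, so
\[
\|A-X_J\|^2\le(1+4\eta)\|A-Y\|^2+\Big(1+\frac1{4\eta}\Big)\frac{4\eta}3G\le(1+4\eta)\|A-Y\|^2+\frac G2 .
\]
It follows that
\begin{equation}\label{eq:budget}
\|A-X_J\|^2+\frac G2\le\frac{(1+4\eta)(1+\eta)}{1-\eta}\OPT\le(1+8\eta)\OPT\le(1+\eps)\OPT .
\end{equation}
The rounding may thus add $G/2$ to the squared error of $X_J=X_1+\sum_{j\ge2}Z_j$.

\subsection{Rounding}

\begin{lemma}\label{lem:thin}
Given networks $R$ and $Z$ and an integer $s\ge1$, one can compute $\widehat Z=\textsc{Thin}(R,Z,s)$ in $O(ms)$ network operations, such that
\[
\rk(\widehat Z)\le\lceil\rk(Z)/s\rceil,\qquad\|R-\widehat Z\|^2\le\|R-Z\|^2+(s^m-1)\|Z\|^2 .
\]
\end{lemma}
\begin{proof}
Define $\Psi_e(V)=s^e\|V\|^2-2\ip RV$. Start with $V=Z$ and process $e=m,\dots,1$. Divide the terms of the SVD of $V_{(e)}$ as evenly as possible into $s$ groups, some of which may be empty. This writes $V=V_1+\dots+V_s$ with orthogonal summands, so
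\[
\frac1s\sum_{a=1}^s\Psi_{e-1}(sV_a)=\Psi_e(V).
\]
Replace $V$ by the $sV_a$ that minimizes $\Psi_{e-1}$. By Lemma~\ref{lem:rank}(b) no rank increases, and the rank at $e$ is now at most $\lceil\rk(Z)/s\rceil$. The final tensor satisfies $\Psi_0(\widehat Z)\le\Psi_m(Z)$. Adding $\|R\|^2$ to both sides gives the error bound.
\end{proof}

\begin{lemma}\label{lem:network}
Given a network $A$ of bond dimension $D$, in time $nq(2Dk/\eps)^{O(d)}$ one can compute
\begin{enumerate}\setlength\itemsep{0em}
\item[(a)] a network $X$ with $\rk(X)\le200\,k\,(32/\eps)^{1-1/m}$ and $\|A-X\|^2\le(1+\eps)\OPT$;
\item[(b)] a random network $X$, always of rank $O(k/\eps)$, with $\E\rk(X)=O(k\log^2(2/\eps))$ and $\E\|A-X\|^2\le(1+\eps)\OPT$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $m=1$ use the SVD. For $m\ge2$ run Algorithm~\ref{alg}. We have $s_j^m-1\le a_j$. By Lemma~\ref{lem:thin} and \eqref{eq:Z}, the second loop increases the squared error by at most
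\[
\sum_{j=2}^Ja_j\cdot12\,G\,4^{-j}=\frac G4\sum_{j=2}^J2^{j-J}\le\frac G2 .
\]
The error bound now follows from \eqref{eq:budget}.

The output is $X_1+\sum_{j\ge2}\widehat Z_j$, where $\widehat Z_j$ is the thinned version of $Z_j$. Since $a_j^{1/m}/2\le s_j\le4^j$,
\[
\rk(\widehat Z_j)\le\frac{4\cdot4^jk}{s_j}\le8\cdot48^{1/m}\,k\,4^{J(1-1/m)}\,2^{-(J-j)(2-3/m)} .
\]
For $m\ge2$ we have $48^{1/m}<7$ and $\sum_{i\ge0}2^{-i(2-3/m)}<3.5$. Hence $\rk(X)\le4k+196\,k\,4^{J(1-1/m)}$, and $4^J\le32/\eps$.

(b) Use the same record, and output $X=X_1+\sum_{j\ge2}\xi_jZ_j/p_j$. Here the $\xi_j$ are independent Bernoulli variables with means $p_j=\min(1,24J4^{-j})$. Then $\E X=X_J$, and \eqref{eq:Z} gives
\[
\E\|X-X_J\|^2=\sum_j(1/p_j-1)\|Z_j\|^2\le G/2 .
\]
The error bound again follows from \eqref{eq:budget}. The rank is at most $4k+\sum_j2\cdot4^jk\,\xi_j$. This is always $O(k/\eps)$, and its mean is at most $4k+48J^2k$.

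Finally, every iterate $Y$ is a linear combination of $A$ and at most $\eta^{-3}$ sweep outputs. So it has bond dimension at most $D+k\eta^{-4}$. Both algorithms therefore use $\poly(1/\eps)$ sweeps, thinnings, sums and inner products on networks of bond dimension $\poly(Dk/\eps)$. A sweep or thinning visits each edge at most twice. If the edges are numbered in depth-first postorder and the contractions on the two sides of each edge are stored, each visit takes amortized time $n(2Dk/\eps)^{O(d)}$.
\end{proof}

\subsection{Input Sparsity Time}\label{sec:sparse}

It remains to replace a sparse tensor by a small network. A good approximation in Frobenius norm is not enough. The error must also be nearly orthogonal to all tensors of low rank.

\begin{lemma}\label{lem:sketch}
Let $r\ge k$ and $\tau=\sqrt{\OPT_k(A)}$. In time $O(q\cdot\nnz(A))+n(\frac{qr}{\eps\delta})^{O(d)}$ one can compute a network $A'$ of bond dimension $\poly(\frac{qr}{\eps\delta})$ such that, with probability at least $1-\delta$,
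\[
\|A-A'\|\le4\tau\qquad\text{and}\qquad|\ip{A-A'}Z|\le\eps\tau\|Z\|\quad\text{whenever }\rk(Z)\le r .
\]
\end{lemma}
\begin{proof}
Let $\gamma=\eps/(2m^2\sqrt r)$ and $\xi=\eps/(8m^2)$. For each edge draw independent Countsketch matrices $T_e$ and $S_e$, with $t=\lceil64m/(\delta\gamma^4)\rceil$ and $s=\lceil32mt^2/(\delta\xi^2)\rceil$ rows respectively. Put
\[
F_e=A_{(e)}T_e^T,\qquad P_e=F_e(S_eF_e)^\dagger S_e,\qquad A'=P_1\cdots P_mA,
\]
where $P_e$ acts at $e$. Let $\Pi_e$ be the orthogonal projection onto the column space of $F_e$, and let $\bar A=\Pi_1\cdots\Pi_mA$. Fix $B$ with $\rk(B)\le k$ and $\|A-B\|=\tau$.

\paragraph{Part 1: One Edge.} We claim that with probability at least $1-\delta/(2m)$,
\begin{equation}\label{eq:edge}
\|(I-\Pi_e)A_{(e)}\|_2\le\gamma\tau,\qquad\|(I-\Pi_e)A\|\le2\tau .
\end{equation}
Let the columns of $V$ be an orthonormal basis of the row space of $B_{(e)}$. Let $E=A_{(e)}(I-VV^T)$, so that $\|E\|\le\tau$. Set $H=[V/\sqrt k,\ E^T/\tau]$, where the second block is zero if $\tau=0$. Then $\|H\|^2\le2$. By \eqref{eq:cs} and Markov's inequality, $\|H^T(T_e^TT_e-I)H\|\le\gamma^2/2$ with the stated probability.

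Take a unit vector $u$ with $\Pi_eu=0$, and let $x=A_{(e)}^Tu$. Then $T_ex=0$, and $x=Hw$ for $w=(\sqrt kV^Tx,\ \tau u)$. Hence
\[
\|x\|^2=|x^T(T_e^TT_e-I)x|\le\tfrac{\gamma^2}2(k\|x\|^2+\tau^2).
\]
As $k\gamma^2\le1$, this gives $\|x\|\le\gamma\tau$, which is the first bound. Splitting $A_{(e)}=A_{(e)}VV^T+E$ then gives $\|(I-\Pi_e)A\|^2\le k\gamma^2\tau^2+\tau^2$, which implies the second. From now on, fix matrices $T_e$ for which \eqref{eq:edge} holds at all edges.

\paragraph{Part 2: Orthogonal Projections.} By telescoping and \eqref{eq:edge}, any product of $j$ of the $\Pi_e$ moves $A$ by at most $2j\tau$. Let $K_e=(I-\Pi_e)\Pi_{e-1}\cdots\Pi_1$, so that $A-\bar A=\sum_eK_e^T(I-\Pi_e)A$. If $\rk(Z)\le r$, then \eqref{eq:holder} and Lemma~\ref{lem:rank}(a) give
\begin{equation}\label{eq:weak}
|\ip{A-\bar A}Z|\le\gamma\tau\sqrt r\sum_e\|K_eZ\|\le\tfrac\eps2\tau\|Z\| .
\end{equation}
We have $\|K_eB\|\le\tau+\|K_eA\|\le3m\tau$. So the first inequality in \eqref{eq:weak} also gives $|\ip{A-\bar A}B|\le\frac32\tau^2$. Since $\|\bar A\|\le\|A\|$,
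\[
\|A-\bar A\|^2\le2\ip{A-\bar A}A\le2\tau\|A-\bar A\|+3\tau^2 .
\]
Thus $\|A-\bar A\|\le3\tau$.

\paragraph{Part 3: Sketched Projections.} Fix $e$, and a matrix $M$ independent of $S_e$. Let the columns of $U$ be an orthonormal basis of the column space of $F_e$. By \eqref{eq:cs}, with probability at least $1-\delta/(2m)$,
\[
\|U^T(S_e^TS_e-I)U\|\le\tfrac12,\qquad\|U^T(S_e^TS_e-I)(I-\Pi_e)M\|\le\tfrac\xi2\|(I-\Pi_e)M\| .
\]
In that event $P_e=U(U^TS_e^TS_eU)^{-1}U^TS_e^TS_e$, and so $\|(P_e-\Pi_e)M\|\le\xi\|(I-\Pi_e)M\|$. Apply this to $M=(P_{e+1}\cdots P_mA)_{(e)}$ for each $e$. The distances $\rho_e=\|P_e\cdots P_mA-\Pi_e\cdots\Pi_mA\|$ then satisfy $\rho_{m+1}=0$ and $\rho_e\le\rho_{e+1}+\xi(\rho_{e+1}+2m\tau)$. Hence
\[
\|A'-\bar A\|=\rho_1\le((1+\xi)^m-1)\,2m\tau\le\eps\tau/2 .
\]
Together with Part 2, this proves both guarantees.

\paragraph{Part 4: Running Time.} Operators on disjoint subtrees commute. Expanding $P_1\cdots P_mA$ from the root downwards therefore shows that $A'$ is a network of bond dimension $s$ with cores
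\[
\Big(I\otimes\bigotimes_cS_c\Big)A\ \text{ at the root},\qquad\Big(I\otimes\bigotimes_cS_c\Big)A_{(e)}T_e^T\,\big(S_eA_{(e)}T_e^T\big)^\dagger\ \text{ at any other vertex}.
\]
Here $c$ ranges over the child edges of the vertex and $e$ is its parent edge. A nonzero entry of $A$ contributes to one entry of each sketch in this display. Given its buckets and signs, it is processed in $O(q)$ time in total.

Buckets and signs are needed only for the nonzero rows and columns of each $A_{(e)}$, so it suffices to give these integer names. A row at $e$ is determined by the index at the lower endpoint and the rows at the child edges. A column is determined by the index at the upper endpoint, the column at the parent edge (if any), and the rows at the sibling edges. Using prefixes and suffixes of each list of siblings, all names are found by $O(q)$ radix sorts of pairs, each taking $O(\nnz(A)+n)$ time. The remaining matrix operations take $nq\,s^{O(d)}$ time.
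\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:tt}, \ref{thm:expected} and~\ref{thm:tree}]
For network input, use Lemma~\ref{lem:network}. For sparse input, apply Lemma~\ref{lem:sketch}, and then apply Lemma~\ref{lem:network} to $A'$ to obtain $X$. Choose $r=O(k/\eps)$ large enough that $k+\rk(X)\le r$ always holds. Let $B$ be optimal for $A$, and suppose that the sketch succeeds. Then $\|A'-B\|\le5\tau$ and $\|A'-X\|^2\le(1+\eps)\|A'-B\|^2$, so $\|B-X\|\le12.5\tau$. Consequently
\[
\|A-X\|^2-\|A-B\|^2=\|A'-X\|^2-\|A'-B\|^2+2\ip{A-A'}{B-X}\le50\eps\tau^2 .
\]
For the random output of Lemma~\ref{lem:network}(b), the same bounds hold in expectation, by Jensen's inequality. Replace $\eps$ by $\eps/50$.
\end{proof}

\section{Hardness of Bicriteria Approximation}\label{sec:hard}

Both reductions produce a tensor with $\|A\|=1$, together with numbers $k$, $\ell$ and a constant $w\ge8\eps$, such that
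\begin{equation}\label{eq:gap}
\text{Yes: }\ \OPT_k(A)\le1-w,\qquad\qquad\text{No: }\ \OPT_\ell(A)\ge1-w/2 .
\end{equation}
A solution of Problem~\ref{prob} with rank at most $\ell$ distinguishes these cases with a constant margin. Distances to sets are $1$-Lipschitz, so we may round the entries of $A$, or of its cores, to polynomially many bits.

\subsection{Tensors from Markov Distributions}

Give each edge $e$ a finite set of labels $\Omega_e$. For $z\in\prod_e\Omega_e$, let $z_v$ be the tuple of labels on the edges at the vertex $v$. Let $\pi(z)=\prod_v\psi_v(z_v)$ be a probability distribution, with all $\psi_v\ge0$. Define $A_\pi$ by indexing the mode at $v$ by the tuples $z_v$, placing $\sqrt{\pi(z)}$ in position $(z_v)_v$, and setting all other entries to zero. Modes may be padded with zeros to a common dimension. Then $\|A_\pi\|=1$, and $A_\pi$ is a network with bond dimensions $|\Omega_e|$.

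\begin{lemma}\label{lem:markov}
(a) If $S_e\subseteq\Omega_e$ and $|S_e|\le k$ for all $e$, then $\OPT_k(A_\pi)\le1-\Pr_\pi[z_e\in S_e\text{ for all }e]$.

(b) If $\rk(X)\le\ell$, then there are functions $p_e:\Omega_e\to[0,1]$, each with sum at most $\ell$, such that $\|A_\pi-X\|^2\ge1-\E_\pi\prod_ep_e(z_e)$.
\end{lemma}
\begin{proof}
For (a), restrict each bond to $S_e$. For (b), let $P_e$ be the orthogonal projection onto the column space of $X_{(e)}$. For a vertex $v$ with child edges $c$, let $W_v=I\otimes\bigotimes_cP_c$. Then $W_vX=X$. In particular $P_eW_v=P_e$, where $e$ is the parent edge of $v$.

Fixing the label $z_e$, the part of the network below $e$ is the vector
\[
a_{e,z_e}=\sum_{(z_c)_c}\sqrt{\psi_v(z_v)}\ \mathbf e_{z_v}\otimes\bigotimes_ca_{c,z_c},
\]
where $\mathbf e_{z_v}$ is a coordinate vector. The vectors $W_va_{e,z_e}$ for different labels $z_e$ are orthogonal, since they have disjoint supports in the mode at $v$. Define $p_e(z_e)=\|P_ea_{e,z_e}\|^2/\|W_va_{e,z_e}\|^2$, with $0/0=0$. These numbers lie in $[0,1]$, and they sum to at most $\operatorname{tr}P_e\le\ell$. Moreover
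\[
\|P_ea_{e,z_e}\|^2=p_e(z_e)\sum_{(z_c)_c}\psi_v(z_v)\prod_c\|P_ca_{c,z_c}\|^2 .
\]
Induction from the leaves gives $\|W_{\rm root}A_\pi\|^2=\E_\pi\prod_ep_e(z_e)$. The claim follows because $X$ lies in the range of the projection $W_{\rm root}$.
\end{proof}

\subsection{A Fixed Tree}

For a weighted undirected graph on $V$, let $P$ be the random walk operator and $\mu$ its stationary measure. Let $(u,u')$ be one stationary step, and write $\partial(S)=\Pr[u\in S,\,u'\notin S]$. Norms and inner products of functions on $V$ are taken in $L_2(\mu)$.

\begin{theorem}[{\cite[Theorem 3.5]{RST12}}]\label{thm:rst}
Assume SSEH. For all $Q\in\mathbb N$ and $\eta,\gamma>0$, it is NP-hard to distinguish the following cases.
\begin{itemize}\setlength\itemsep{0em}
\item Yes: some $S\subseteq V$ has $\mu(S)=1/Q$ and $\partial(S)\le(\eta+o(\eta))\mu(S)$.
\item No: every $S\subseteq V$ has $\partial(S)\ge\Pr[g\ge h,\,g'<h]-\gamma$. Here $g,g'$ are standard Gaussians with correlation $1-\eta/2$, and $\Pr[g\ge h]=\mu(S)$.
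\end{itemize}
\end{theorem}

We first run the walk until, in the No case, it looks like independent sampling.

\begin{lemma}\label{lem:mix}
There is an absolute constant $C_0>0$ with the following property. Let $Q\ge3$, $\zeta=Q^{-2}$ and $c=(2\log Q)^{-C_0}$. For suitable constants $\eta,\gamma,t>0$, the reversible Markov kernel $K=e^{-2t\calL}$, where $\calL=(I-P)/\eta$, satisfies:
\begin{itemize}\setlength\itemsep{0em}
\item in the Yes case, $\ip{1_S}{K1_S}\ge c/Q$;
\item in the No case, $\ip f{Kf'}\le16\max(\E f,\zeta)\max(\E f',\zeta)$ for all $f,f':V\to[0,1]$.
\end{itemize}
\end{lemma}
\begin{proof}
Consider the No case. Write $g'=(1-\eta/2)g+\sigma g''$, where $g''$ is an independent standard Gaussian and $\sigma=\Theta(\sqrt\eta)$. Let $\varphi$ be the Gaussian density. For $h\ge0$, the event $\{h\le g\le h+\sigma,\ g''<-1\}$ implies $g'<h$, and it has probability $\Omega(\sigma\varphi(h+\sigma))$. Standard tail estimates give $\varphi(h)=\Omega(\mu(S)\sqrt{\log(1/\mu(S))})$ for $\mu(S)\le1/2$. So if $\eta$ and then $\gamma$ are small enough in terms of $\zeta$, there is an absolute constant $a>0$ with
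\[
\partial(S)\ge a\,\mu(S)\sqrt{\eta\log(1/\mu(S))}\qquad\text{whenever }\zeta^2\le\mu(S)\le1/2 .
\]

Let $\calE(\phi)=\ip\phi{\calL\phi}=\E(\phi(u)-\phi(u'))^2/(2\eta)$. Suppose that $\phi:V\to[0,1]$ has support of measure at most $s\le1/2$, and that $\|\phi\|^2\ge2\zeta^2$. Cauchy--Schwarz and integration over level sets give
\[
\sqrt{2\eta\calE(\phi)}\,\|\phi\|\ge\tfrac12\E|\phi(u)^2-\phi(u')^2|=\int_0^1\partial(\{\phi^2>\theta\})\,d\theta\ge a\sqrt{\eta\log(1/s)}\,(\|\phi\|^2-\zeta^2).
\]
Thus $\calE(\phi)\ge b\log(1/s)\|\phi\|^2$, where $b=a^2/8$.

Now take $f:V\to[0,1]$. Let $\alpha=\max(\E f,\zeta)$, $f_t=e^{-t\calL}f$ and $R(t)=\|f_t\|^2/(4\alpha^2)$. The function $R$ is nonincreasing, and $R(0)\le1/\zeta$. While $R\ge2$, consider $\phi=(f_t-\alpha R)_+$. By Markov's inequality its support has measure at most $1/R$. Also
\[
\|\phi\|^2\ge\|f_t\|^2-2\alpha R\,\E f_t\ge\|f_t\|^2/2\ge2\zeta^2 .
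\]
Since $\calE(f_t)\ge\calE(\phi)$, we get $(\log R)'=-2\calE(f_t)/\|f_t\|^2\le-b\log R$. At time $t=b^{-1}\log\log(1/\zeta)$ we therefore have $R\le e$, and so $\|f_t\|\le4\alpha$. The No case follows from $\ip f{Kf'}\le\|f_t\|\|f'_t\|$.

In the Yes case, $\calE(1_S)\le2\mu(S)$ for small $\eta$. Jensen's inequality in an eigenbasis of $\calL$ gives $\ip{1_S}{K1_S}\ge e^{-4t}\mu(S)$. Take $C_0=4/b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sse}]
In the notation of Lemma~\ref{lem:mix}, put $w=(c/4)^m/Q$, and let $Q$ be the largest integer for which $w\ge8\eps$. Define $y$ by $(16y)^m=w/4$. For small $\eps$ we have $w\le16\eps$, $Q\le1/\eps$, $m\zeta\le w/4$ and $\zeta\le y$. Set $k=2|V|$ and $\ell=yQ|V|$. Then
\[
\frac\ell k\ge\frac{Qw^{1/m}}{64}=\frac{(c/4)^m}{64\,w^{1-1/m}}\ge\frac1{\eps^{1-1/m}\log^{(C_0+1)m}(1/\eps)} .
\]

List the edges of the tree so that each edge $e$ after the first shares a vertex with an earlier edge $e^-$. Draw $u_e\sim\mu$ on the first edge and $u_e\sim K(u_{e^-},\cdot)$ on the others. The label of $e$ is $z_e=(u_e,i_e)$, where $i_e$ is drawn independently and uniformly from $\{1,\dots,\lceil\mu(u_e)Q|V|\rceil\}$. Each label has probability at most $1/(Q|V|)$. The law $\pi$ factors over the vertices of the tree, and $A_\pi$ has polynomial size because the tree is fixed. We verify \eqref{eq:gap}.

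\paragraph{Yes Case.} Start with $S'=S$, and repeatedly delete a point $u\in S'$ with $K(u,S')<c/4$. A deletion lowers $\ip{1_{S'}}{K1_{S'}}$ by at most $c\mu(u)/2$, so at the end $\mu(S')\ge c/(2Q)$. Hence all $u_e$ lie in $S'$ with probability at least $\frac c{2Q}(c/4)^{m-1}\ge w$. At most $\mu(S)Q|V|+|V|=k$ labels of an edge have their first coordinate in $S'$. Apply Lemma~\ref{lem:markov}(a).

\paragraph{No Case.} Take the functions $p_e$ from Lemma~\ref{lem:markov}(b), and let $f_e(u)$ be the average of $p_e(u,i)$ over $i$. Then $\E f_e\le y$. The set $D_e=\{Kf_e>16y\}$ has measure less than $\zeta$, since otherwise $\ip{1_{D_e}}{Kf_e}>16y\mu(D_e)$ would contradict Lemma~\ref{lem:mix}. So, except with probability $m\zeta$, we have $u_{e^-}\notin D_e$ for every edge after the first. On that event, integrate out the $u_e$ in reverse order. Each contributes a factor of at most $16y$. Therefore
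\[
\E\prod_ep_e(z_e)=\E\prod_ef_e(u_e)\le(16y)^m+m\zeta\le w/2 .\qedhere
\]
\end{proof}

\subsection{Tensor Trains with Many Modes}

\begin{theorem}[\cite{GL18}]\label{thm:gl}
For all integers $Q,c\ge2$ and every $\zeta>0$, it is NP-hard to distinguish the following cases for a $Qc$-uniform hypergraph on $V$.
\begin{itemize}\setlength\itemsep{0em}
\item Yes: in some $c$-coloring of $V$, each hyperedge contains each color at least $Q-1$ times.
\item No: every subset of $V$ of measure at least $\zeta$ contains a hyperedge.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
Apply Theorem~\ref{thm:gl} with $Q=c=\lfloor1/(8\eps)\rfloor$ and $\zeta=1/(4c)$. Set $w=1/c$, $k=3c|V|$ and $\ell=c^2|V|/2$, so that $\ell\ge k/(100\eps)$. Choose an integer $T$ with $2^{-T}<\zeta$. Take a path with $T$ edges for each hyperedge $H$.

Draw one random vertex $u\in V$. An edge $e$ belonging to $H$ gets the label $(u,i_e)$. Here $i_e$ is independent and uniform in $\{1,\dots,|V|\}$ if $u\in H$, and $i_e=1$ otherwise. The labels form a Markov chain, so $A_\pi$ is a tensor train of polynomial size.

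In the Yes case, some color class has measure at least $1/c$. It meets each hyperedge in at most $c^2-(c-1)^2\le2c$ vertices, so it accounts for at most $|V|+2c|V|\le k$ labels on each edge. Lemma~\ref{lem:markov}(a) gives $\OPT_k(A_\pi)\le1-w$.

In the No case, take the functions $p_e$ from Lemma~\ref{lem:markov}(b), and let $f_e(u)$ be the average of $p_e(u,i_e)$ over $i_e$. If $e$ belongs to $H$, then $\sum_{u\in H}f_e(u)\le\ell/|V|=|H|/2$. So for some $u\in H$, the mean of $f_e(u)$ over the $T$ edges of $H$ is at most $1/2$. By the AM--GM inequality, this $u$ has $\prod_ef_e(u)\le2^{-T}<\zeta$. The set $\{u:\prod_ef_e(u)\ge\zeta\}$ thus contains no hyperedge, and its measure is less than $\zeta$. It follows that $\E\prod_ep_e(z_e)\le2\zeta=w/2$, which proves \eqref{eq:gap}.
\end{proof}

\end{document}
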